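\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsfonts}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\N{\mathbb{N}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\eps{\varepsilon}
\newcommand\fg{\mathfrak{g}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fa{\mathfrak{a}}
\newcommand\cP{\mathcal{P}}
\newcommand\cT{\mathcal{T}}
\newcommand\diam{\operatorname{diam}}
\newcommand\dist{\operatorname{dist}}
\newcommand\poly{\operatorname{poly}}

\begin{document}
\title[Partitions for nilsequences]{Partitioning into long progressions on which a nilsequence is almost constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

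\begin{abstract}
Green and Tao showed that a progression of length $N$ can be partitioned into progressions of length $\gg N^{\kappa}$ on which a given nilsequence is almost constant. In degree $s$ and dimension $d$ we obtain $\kappa \gg_s d^{-s-\lfloor \log_2 s\rfloor}$, with no dependence on the complexity of the nilmanifold, and we show that repeated subdivision cannot do better than $d^{-s}$. In degree two we show that the best exponent, over all partitions, has order exactly $d^{-2}$.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the exponent in a theorem of Green and Tao \cite[Theorem 1.1]{gt-yet}, which they used to pass from the inverse theorem for the Gowers norms to Szemer\'edi's theorem. Given a nilsequence $F(g(n)\Gamma)$ of degree $\leq s$ and complexity $\leq M$, it splits any progression $P$ into progressions of length $\gg_{M,\eps} |P|^{\kappa_{s,M}}$ on each of which the nilsequence varies by at most $\eps$. The notions of \emph{filtered nilmanifold, Mal'cev basis} and \emph{polynomial sequence}, and the metrics $d_G$ and $d_{G/\Gamma}$, are those of \cite{gt-nil}. As in \cite{gt-yet}, $\diam_S(f)$ denotes the diameter of $f(S)$.

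The argument of \cite{gt-yet} builds on Gowers' treatment of polynomial phases \cite[\S 5]{gowers}, and its exponent decays exponentially with $d = \dim G$. For $d$ quadratic phases, Green and Tao \cite[\S 6]{gt-r4} had found a partition with pieces of average length $\gg N^{c/d^3}$. Leng, Sah and Sawhney \cite[Lemma 2.1]{lss} obtained an exponent $d^{-O_s(1)}$ for all nilsequences, again for the average length. Their proof gives $c_s d^{-s(s+1)}$. This becomes $c_sd^{-s(s+1)/2}$ if the theorem of Schmidt \cite{schmidt} on which it rests is replaced by that of Maynard \cite{maynard}. Our first result reduces the power of $d$ to $s + O(\log s)$.

\begin{theorem}\label{main}
For each $s \geq 1$ there is $c_s > 0$ with the following property. Let $(G/\Gamma, G_\bullet)$ be a filtered nilmanifold of degree $\leq s$ and dimension $d \geq 1$, let $g \in \poly(\Z,G_\bullet)$, and put
\[ \kappa := c_s d^{-s-\lfloor \log_2 s\rfloor}.\]
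Then every progression of length $N \geq N_0(s,d)$ has a partition into progressions $P_i$ such that
\begin{equation}\label{goal}
|P_i| \geq N^{\kappa} \quad\text{and}\quad \diam_{P_i}(g(n)\Gamma) \leq N^{-\kappa} \qquad \text{for all } i.
\end{equation}
If $G$ is abelian, one may take $\kappa = c_s d^{-s}$.
\end{theorem}

Composing with a Lipschitz function, and using singletons when $N$ is small, gives the theorem of Green and Tao with this exponent. Note that every piece is long, and that the rationality of the Mal'cev basis plays no role. In \cite{lss} the bound for the diameter carries a factor $M^{d^{O_s(1)}}$.

For $s = 2$ both Theorem \ref{main} and the combination of \cite{lss} with \cite{maynard} give $d^{-3}$. A different construction settles this case.

\begin{theorem}\label{two}
\textup{(i)} When $s = 2$, Theorem \ref{main} holds with $\kappa = c d^{-2}$, where $c>0$ is absolute.

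\textup{(ii)} For each $d \geq 11$ there are a filtered nilmanifold $G/\Gamma$ of degree $2$ and dimension at most $d$, and a smooth function $F$ on it, with the following property. For infinitely many $N$ there is $g \in \poly(\Z,G_\bullet)$ such that every partition of $\{0,\dots,N-1\}$ into progressions $P_i$ with $\diam_{P_i}(F(g(n)\Gamma)) \leq \frac12$ has a piece of length less than $N^{400/d^2}$.
\end{theorem}

Call a partition \emph{nested} if it arises from the trivial one by repeatedly choosing a piece and splitting it into progressions which share a common difference. Any number of steps is allowed, and each step may use its own difference. The partitions in \cite{gt-yet}, in \cite{lss} and in our proof of Theorem \ref{main} are all nested. Our last result shows that, among such partitions, the exponent in Theorem \ref{main} has the best possible order for tori, and is best possible in general up to the factor $d^{\lfloor \log_2 s\rfloor}$. We give $\T^d = \R^d/\Z^d$ the supremum metric $\Vert\cdot\Vert$.

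\begin{theorem}\label{nested}
For each $s \geq 1$ there is $C_s$ with the following property. Fix $d \geq 1$, and let $\phi(n) = \sum_{j \leq s} \theta_j n^j$ with $\theta_j \in \T^d$ independent and uniformly distributed. With probability tending to $1$ as $N \to \infty$, in every nested partition of $[N]$ the pieces $P_i$ satisfying $|P_i| \geq N^{C_s d^{-s}}$ and $\diam_{P_i}(\phi) \leq 2^{-s-2}$ cover at most $N/\log N$ points.
\end{theorem}

\emph{Remark.} Partitioning should be distinguished from the recurrence problem of finding one good progression. On a torus, Maynard's theorem provides a good progression of length $N^{c_s/d}$ through every point, whatever the degree. But its common difference depends on the point, so these progressions overlap, and Theorem \ref{nested} shows that no nested partition comes close to that length when $s \geq 2$.

We have not determined the order of the best exponent over \emph{all} partitions when $s \geq 3$. Also, $N_0(s,d)$ is not made explicit, whereas the bounds of \cite{lss} are explicit in $d$ for every $N$. We claim no new bound in Szemer\'edi's theorem, for which see \cite{lss} and the recent preprint \cite{openai}.

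Theorem \ref{main} is proved in \S\ref{sec2} and Theorem \ref{two}(i) in \S\ref{sec3}. The two negative results are proved in \S\ref{sec4}. Throughout, implied constants and the meaning of ``large'' may depend on $s$ and $d$. The exception is that constants in exponents depend only on their subscripts.

\section{Lowering the degree on subprogressions}\label{sec2}

The induction in \cite{lss}, which is credited there to an observation of Green and Tao, deals completely with $G/G_2$, then with $G_2/G_3$, and so on. We instead remove the leading coefficients at all levels of the filtration together. As with a polynomial phase, these coefficients are unaffected by translation, so a single common difference serves every starting point.

Write $\fg_i := \log G_i$. Each $\fg_i$ is spanned by part of the Mal'cev basis $X_1,\dots,X_d$, and $\exp X_a \in \Gamma$. Put $|x| := d_G(x,\mathrm{id})$. By right-invariance, $|xy| \leq |x|+|y|$ and $d_{G/\Gamma}(ux\Gamma,x\Gamma) \leq |u|$. By the definition of the metric $|\exp(tX_a)| \leq |t|$, so the Lie product formula gives
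\begin{equation}\label{metric}
\Big|\exp\Big(\sum_a t_aX_a\Big)\Big| \leq \sum_a |t_a|.
\end{equation}

For $k \geq 0$ consider the nilpotent Lie algebra of polynomials
\[ \fp_k := \bigoplus_{j \geq 1} t^j \fg_{j+k},\]
and the group $\cP_k := \exp \fp_k$ of maps $\R \to G$ under pointwise multiplication. We have $[\fp_k,\fp_l] \subseteq \fp_{k+l}$, so each $\cP_k$ is normal in $\cP_0$. Each is preserved by the substitution $t \mapsto qt$, and $\cP_s$ is trivial. The Taylor expansion of polynomial sequences \cite[Appendix A]{gt-reg} shows that $g(t)g(0)^{-1} \in \cP_0$ for all $g \in \poly(\Z,G_\bullet)$.

Set $D_k := d$, except that $D_0 := d^{\lfloor \log_2 s\rfloor+1}$ if $G$ is nonabelian.

\begin{proposition}\label{step}
Let $0 \leq k < s$, let $g(t) = h(t)x$ with $h \in \cP_k$ and $x \in G$, and let $N$ be large. Then there are $H \geq N^{c_s/D_k}$, $q \in \N$ and a partition of $[N]$ into progressions $a + q[H_a]$ with $H_a \geq H$, for each of which there is $h_a \in \cP_{k+1}$ such that
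\[ d_{G/\Gamma}\big(g(a+qt)\Gamma,\, h_a(t)g(a)\Gamma\big) \ll 1/H \qquad \text{for } t \in [H_a].\]
\end{proposition}

Theorem \ref{main} follows at once. Rescale the given progression to $[N]$, apply the proposition with $k=0$, apply it with $k = 1$ to each sequence $h_a(t)g(a)$ on $[H_a]$, and continue. After $s$ rounds the approximating sequences are constant. The pieces then have length at least $N^{\kappa'}$ and the total error is $O(N^{-\kappa'})$, where $\kappa' = c_s^s/(D_0 \cdots D_{s-1})$. So \eqref{goal} holds with $\kappa = \kappa'/2$.

The proposition comes from two lemmas.

\begin{lemma}[Invariance of the leading part]\label{invariance}
If $h \in \cP_k$, $x \in G$ and $a \in \R$, then $xh(t)x^{-1}$ and $h(a+t)h(a)^{-1}$ both lie in $h\cP_{k+1}$.
\end{lemma}
\begin{proof}
The first claim holds because $\operatorname{Ad}(x)$ acts trivially on each $\fg_i/\fg_{i+1}$. For the second, regard $\fg_{k+1}$ as a space of constant polynomials. Then $\mathfrak{q} := \fg_{k+1} \oplus \fp_{k+1}$ is an ideal in $\fg_{k+1}\oplus\fp_k$. It contains $\log h(a)$, and by the binomial theorem it contains $\log h(a+t) - \log h(t)$. Hence $h(t)^{-1}h(a+t)h(a)^{-1}$ lies in $\exp \mathfrak{q}$. It is the identity at $t = 0$, so it lies in $\cP_{k+1}$.
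\end{proof}

The next lemma uses Maynard's theorem \cite[Theorem 1.1]{maynard}, in the following form. If $f_1,\dots,f_m$ are real polynomials of degree at most $s$ vanishing at $0$, and if $\eps$ is small enough in terms of $s$ and $m$, then some positive integer $q \leq \eps^{-O_s(m)}$ has $\Vert f_i(q)\Vert \leq \eps$ for all $i$.

\begin{lemma}[Factorisation of the leading part]\label{factor}
Let $h \in \cP_k$ and let $H$ be large. Then there are a positive integer $q \leq H^{O_s(D_k)}$ and a factorisation $h(qt) = \beta(t)h'(t)\gamma(t)$, where $\beta,\gamma \in \cP_k$ and:
\begin{enumerate}
\item $|\beta(t)| \ll 1/H$ for $|t| \leq H$;
\item $h' \in \cP_{k+1}$;
\item $\gamma(\Z) \subseteq \Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use a chain $\fp_k = \fa_0 \supseteq \dots \supseteq \fa_\ell = \fp_{k+1}$ of subalgebras spanned by monomials $t^jX_a$, with $[\fa_r,\fa_r] \subseteq \fa_{r+1}$ and $d^\ell = D_k$. If $k \geq 1$, or if $G$ is abelian, take $\ell = 1$. Otherwise take $\fa_r := \fp_1 + \sum_{j \geq 2^r} t^j\fg_j$ and $\ell = \lfloor \log_2 s\rfloor + 1$. Note that $\dim (\fp_k/\fp_{k+1}) = \dim \fg_{k+1} \leq d$.

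We show by downward induction on $r$ that the lemma holds for $h \in \exp \fa_r$ with $q \leq H^{O_s(d^{\ell-r})}$. This is trivial for $r = \ell$. Let $r < \ell$, let $Q$ be the bound for $q$ in the case $r+1$, and put $H_1 := QH$. Modulo $\fa_{r+1}$, we can write $\log h$ as a sum of at most $d$ terms $\theta_{j,a}t^jX_a \in \fa_r$. By Maynard's theorem there is $q_1 \leq H_1^{O_s(d)}$ such that
\[ \theta_{j,a}q_1^j = n_{j,a} + \delta_{j,a}, \qquad n_{j,a} \in \Z, \quad |\delta_{j,a}| \leq H_1^{-s-1}.\]
Put $\beta_1(t) := \exp(\sum \delta_{j,a}t^jX_a)$ and $\gamma_1(t) := \prod \exp(n_{j,a}t^jX_a)$. Then $\gamma_1(\Z) \subseteq \Gamma$, and \eqref{metric} gives $|\beta_1(t)| \leq d/H_1$ for $|t| \leq H_1$. Since $\fa_r/\fa_{r+1}$ is abelian, $h_1(t) := \beta_1(t)^{-1}h(q_1t)\gamma_1(t)^{-1}$ lies in $\exp\fa_{r+1}$. By induction $h_1(q_2t) = \beta_2(t)h'(t)\gamma_2(t)$ for some $q_2 \leq Q$. Now take $q := q_1q_2$, $\beta(t) := \beta_1(q_2t)\beta_2(t)$ and $\gamma(t) := \gamma_2(t)\gamma_1(q_2t)$.
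\end{proof}

\emph{Deduction of Proposition \ref{step}.} Put $H := \lceil N^{c_s/D_k}\rceil$ and apply Lemma \ref{factor} at scale $2H$. If $c_s$ is small then $qH \leq N$, so $[N]$ splits into progressions $a + q[H_a]$ with $H \leq H_a < 2H$. By Lemma \ref{invariance}, modulo $\cP_{k+1}$ we have
\[ g(a+qt)g(a)^{-1} = h(a+qt)h(a)^{-1} \equiv h(qt) \equiv \beta(t)\cdot g(a)\gamma(t)g(a)^{-1}.\]
As $\cP_{k+1}$ is normal, this means that $g(a+qt) = \beta(t)h_a(t)g(a)\gamma(t)$ for some $h_a \in \cP_{k+1}$. The properties of $\beta$ and $\gamma$ finish the proof. \qed

\emph{Remark.} Lau \cite{lau} has shown that the exponent in Maynard's theorem may be taken to be $O(s^2m)$. With this, the proof gives $\kappa = (Cs^3d)^{-s-\lfloor\log_2 s\rfloor}$ for an absolute constant $C$.

\section{Nilsequences of degree two}\label{sec3}

To prove Theorem \ref{two}(i) we linearise $g$ on a generalised progression of rank $O(d)$ with short sides, rather than on one long progression. The outcome is a random field of good directions which seldom changes along its own lines. Given $v : \Z \to \N$ and $H \in \N$, call $x \in \Z$ \emph{safe} for $v$ if $v(x+tv(x)) = v(x)$ for all integers $|t| \leq H$.

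\begin{proposition}\label{field}
There is an absolute integer $C_0$ with the following property. Let $g$ be as in Theorem \ref{main} with $s = 2$, let $H$ be a large integer, and put $U := H^{C_0d^2}$. Then there is a random function $v : \Z \to \N$ with $2Hv < U$ such that:
\begin{enumerate}
\item for every $x$, the points $g(x+tv(x))\Gamma$ with $t \in \Z$, $|t| \leq H$, form a set of diameter $O(1/H)$;
\item each $x$ is unsafe with probability at most $1/H$;
\item for any set of points at mutual distances at least $U$, the events that they are unsafe are independent.
\end{enumerate}
\end{proposition}

Each generator of our generalised progression has to satisfy $O(d)$ quadratic conditions and $O(d^2)$ linear ones, on a lattice of rank $O(d)$. Applying the theorems of Dirichlet and Maynard one after the other would cost $d^3$. The following lemma lets us impose the linear conditions by pigeonholing, at an additive cost. Its induction on the target lattice is Schmidt's (see \cite{schmidt} and \cite[Appendix A]{gt-r4}); what makes it efficient is that it tracks the ratio $|A|^2/|K|$. We write $\Lambda^*$ for the dual of a lattice $\Lambda$.

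\begin{lemma}[Quadratic recurrence in difference sets]\label{diff}
Let $\Lambda$ be a lattice of rank at most $R$ in a Euclidean space, and let $K$ be the set of its points of norm at most $1$. Let $\Delta$ be a lattice of full rank in a $k$-dimensional Euclidean space $E$, and let $\Xi$ be the number of points of $\Delta^*$ of norm at most $1$. Let $Q : \Lambda \to E$ be a quadratic form. If $A \subseteq K$ and
\[ |A|^2/|K| \geq C_{R,k}\,\Xi^{4R+2k},\]
where $C_{R,k}$ is sufficiently large, then $\dist(Q(a-a'),\Delta) \leq 1$ for some distinct $a,a' \in A$.
\end{lemma}
\begin{proof}
In this proof implied constants depend on $R$ and $k$, but not on $C_{R,k}$. We use freely the fact, proved by covering, that a ball of radius $T \geq 1$ contains $O(T^R|K|)$ points of $\Lambda$, and its analogue for $\Delta^*$. Since $|A| \geq |A|^2/|K|$, the case $k=0$ is trivial. Let $k \geq 1$, assume the lemma for $k-1$, and suppose that the conclusion fails. We may assume that $K$ generates $\Lambda$ and spans the ambient space $V$. Nonzero points of $\Lambda^*$ then have norm at least $1$.

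\emph{Step 1: a large exponential sum.} Take a nonzero real Schwartz function $\varphi$ on $E$ with compactly supported Fourier transform, dilated so that $\psi(x) := (1-|x|^2)\varphi(x)^2$ has positive integral. By Poisson summation, $\Psi(x) := \sum_{\xi \in \Delta^*}\hat\psi(\xi)e(\xi\cdot x)$ is at most $0$ when $\dist(x,\Delta) > 1$. This sum has $O(\Xi)$ nonzero terms, so
\[ \sum_{a,a' \in A}\Psi(Q(a-a')) \leq |A|\Psi(0) \leq O(\Xi|A|).\]
The frequency $0$ contributes $\hat\psi(0)|A|^2$, which is much larger. Hence some nonzero $\xi \in \Delta^*$ with $|\xi| \ll 1$ has $|\sum_{a,a'}e(\xi\cdot Q(a-a'))| \gg |A|^2/\Xi$.

Let $B$ be the symmetric operator on $V$ with $\langle Bw,w\rangle = 2\xi\cdot Q(w)$. Put $f := 1_A\,e(\xi\cdot Q)$ and $\hat f(\theta) := \sum_{w \in \Lambda} f(w)e(-\langle\theta,w\rangle)$. The exponential sum above equals $\sum_a f(a)\hat f(Ba)$, so by Cauchy--Schwarz
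\begin{equation}\label{large}
\sum_{a \in A}|\hat f(Ba)|^2 \gg |A|^3/\Xi^2.
\end{equation}

\emph{Step 2: the large sieve.} Give $\Lambda\times\Lambda^*$ the Euclidean norm
\[ |(w,\lambda)|_B := 100\big(|w|^2+|Bw-\lambda|^2\big)^{1/2},\]
and let $K'$ be the set of its points of norm at most $1$. The projection $\pi(w,\lambda) := w$ is injective on $K'$. Put
\[ m := \max_{x \in \Lambda}\#\{u \in K' : x+\pi u \in A\}, \qquad h(x) := \E_{u \in K'}f(x+\pi u).\]
Then $h$ is supported in the ball of radius $2$, and $\Vert h\Vert_2^2 \leq \Vert h\Vert_1\Vert h\Vert_\infty \leq |A|m/|K'|$. For $a \in A$ and $(w,\lambda) \in K'$, the number $\langle Ba,w\rangle$ is congruent modulo $1$ to $\langle a,Bw-\lambda\rangle$, which has size at most $\frac1{100}$. Thus $|\hat h(Ba)| \geq \frac12|\hat f(Ba)|$.

Choose a Schwartz function $\omega \geq 0$ on $V$ which is at least $1$ on the ball of radius $2$, with $\hat\omega$ supported in the ball of radius $\frac1{200}$. The entries of the Gram matrix
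\[ \Big(\sum_{w \in \Lambda}\omega(w)e(\langle Ba-Ba',w\rangle)\Big)_{a,a' \in A}\]
are $O(|K|)$, and by Poisson summation they vanish unless $B(a-a')$ is within $\frac1{200}$ of $\Lambda^*$. Split $A$ into $O(1)$ sets of diameter at most $\frac1{200}$. Within one of them, a nonzero entry forces $a'-a \in \pi K'$, so each row has at most $m$ such entries. Schur's test and duality now give $\sum_{a \in A}|\hat h(Ba)|^2 \ll m|K|\Vert h\Vert_2^2$. Comparing with \eqref{large}, we obtain
\begin{equation}\label{ratio}
m^2/|K'| \gg \Xi^{-2}|A|^2/|K|.
\end{equation}

\emph{Step 3: descent.} Let $\Lambda'$ be the lattice generated by $K'$. For two points of $K'$, the symplectic product
\[ \langle w,\lambda'\rangle-\langle w',\lambda\rangle = \langle w',Bw-\lambda\rangle-\langle w,Bw'-\lambda'\rangle\]
is an integer of size less than $1$. So $\Lambda'$ is isotropic, and its rank is at most $R$.

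Write $\xi = n\xi_0$ with $n \in \N$ and $\xi_0$ primitive, and choose $z \in \Delta$ with $\xi_0\cdot z = 1$. Put $T := \max(1,1/|\xi_0|)$, so that $n \ll T$. For $u = (w,\lambda)$ define
\begin{equation}\label{newform}
Q'(u) := Q(w) - \frac{\langle\lambda,w\rangle}{2n}\,z - \frac{\langle Bw-\lambda,w\rangle}{2n}\,\frac{\xi_0}{|\xi_0|^2}.
\end{equation}
This is a quadratic form with values in $\xi_0^\perp$. If $u \in 2n\Lambda'$ and $|u|_B \leq 1/T$, then the second term on the right lies in $\Delta$ and the third has norm at most $\frac12$.

Take $x$ attaining the maximum in the definition of $m$. Among the corresponding $m$ points of $K'$, there are $\gg T^{-2R}m$ which lie in one coset of $2n\Lambda'$ and form a set of diameter at most $1/T$. Subtracting one of them from all of them gives a subset $A'$ of $K'' := K'\cap 2n\Lambda'$. By \eqref{ratio},
\[ |A'|^2/|K''| \gg C_{R,k}(\Xi/T)^{4R}\,\Xi^{2k-2}.\]
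Let $\Xi'$ be the analogue of $\Xi$ for $\Delta' := 2(\Delta\cap\xi_0^\perp)$. It counts the points of norm at most $2$ in the orthogonal projection of $\Delta^*$ to $\xi_0^\perp$. Each of these has $\gg T$ preimages in $\Delta^*$ of norm $O(1)$, so $\Xi' \ll \Xi/T$. If $C_{R,k}$ is large enough, the induction hypothesis therefore applies to $2n\Lambda'$, $\Delta'$, $2Q'$ and $A'$. It gives distinct $u,u' \in A'$ with $\dist(Q'(u-u'),\Delta) \leq \frac12$. Then $\pi(u-u')$ is a difference of distinct elements of $A$, and by \eqref{newform} its image under $Q$ is within $1$ of $\Delta$. This is a contradiction.
\end{proof}

We now put $g$ in coordinates. Use the Mal'cev basis to write $\fg = \R^{d_1}\oplus\R^{d_2}$, where the second summand is the central subalgebra $\fg_2$. Then $\Gamma\cap G_2 = \exp(\Z^{d_2})$, and so $[X_a,X_b] \in \Z^{d_2}$. It follows that $\exp(m) \in \Gamma$ for all $m \in 2\Z^{d_1}$. Write
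\[ g(n) = \exp\big(A_0+n(\alpha+\zeta)+n^2A_2\big), \qquad \alpha \in \R^{d_1}, \quad \zeta,A_2 \in \fg_2.\]
For $w = (q,m) \in \Z\times 2\Z^{d_1}$ define the linear functions $q(w) := q$ and
\[ y(w) := q\alpha-m, \quad \chi(w) := qA_2-\tfrac12[\alpha,m], \quad \sigma(w) := q\zeta+\tfrac12[A_0,y(w)-m].\]
From the formula $\exp X\exp X' = \exp(X+X'+\frac12[X,X'])$ one finds that
\begin{equation}\label{bch}
g(x+tq) = \exp\big(ty(w)+t\sigma(w)+(2xt+qt^2)\chi(w)\big)\,g(x)\exp(tm).
\end{equation}
Let $\Phi(w,w') := q(w)\chi(w')$, a bilinear map into $\R^{d_2}$.

\begin{lemma}[Choice of generators]\label{gens}
Let $H$ be a large integer and let $r := 2d+1$. Then there are $w_1,\dots,w_r \in \Z\times2\Z^{d_1}$ such that, for all $i$ and $j$,
\[ |q(w_i)| \leq H^{O(d^2)}, \qquad |y(w_i)| \ll H^{-7}, \qquad \Vert\Phi(w_i,w_j)\Vert \leq H^{-7},\]
and such that $\sum t_iq(w_i) \neq 0$ whenever the integers $|t_i| \leq H$ are not all zero.
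\end{lemma}
\begin{proof}
Put $\eps := H^{-7}$ and $Y := H^{Cd^2}$, where $C$ is a large absolute constant. Suppose that $w_1,\dots,w_{i-1}$ have been found, with $|q(w_j)| \leq 2Y$. The product of the nonzero numbers $|\sum_{j<i}t_jq(w_j)|$ with $|t_j| \leq H$ has logarithm $O(H^{r-1}\log H)$. By Chebyshev's estimate, some prime $p \leq H^r$ divides none of them.

Give $\Lambda := p\Z\times2\Z^{d_1}$ the norm $((q(w)/Y)^2+|y(w)/\eps|^2)^{1/2}$. By the usual volume argument, its unit ball $K$ has $|K| \gg Y\eps^d/p$. There is a set $A \subseteq K$ with $|A| \geq \eps^{2rd}|K|$ on which each coordinate of $\Phi(w_j,\cdot)$ and of $\Phi(\cdot,w_j)$, for $j<i$, varies by at most $\eps$ modulo $1$. Apply Lemma \ref{diff} with $R = d+1$, $\Delta = \eps^{-1}\Z^{d_2}$ and $Q(w) = \eps^{-1}\Phi(w,w)$. Here $\Xi \ll \eps^{-d}$ and $|A|^2/|K| \gg YH^{-O(d^2)}$, so the hypothesis holds if $C$ is large.

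The resulting difference $w_i := a-a'$ satisfies the three bounds. Also $q(w_i) \neq 0$, since otherwise the bound on $y(w_i)$ would force $w_i = 0$. Finally, $p$ divides $q(w_i)$. So a relation $\sum_{j \leq i}t_jq(w_j) = 0$ with $|t_j| \leq H$ implies that $\sum_{j<i}t_jq(w_j) = 0$, and hence that all the $t_j$ vanish.
\end{proof}

\emph{Deduction of Proposition \ref{field}.} For $T \in \N$ let $W_T$ be the set of sums $\sum t_iw_i$ with integers $|t_i| \leq T$, and let $S_T := q(W_T)$. Since $H^r > H^{2d_2}$, the pigeonhole principle provides, for each $c \in \Z$, an element $w^c \in W_H$ with
\[ q(w^c) > 0 \quad\text{and}\quad \Vert\sigma(w^c)+2c\chi(w^c)\Vert \leq H^{-2}.\]

We assign a centre $c$ to each $x$ by random clustering, in the manner of C\u{a}linescu, Karloff and Rabani \cite{ckr}. As $\log|S_{2H^4}| \ll \log H$, there is an integer $T$ with $H^4 \leq T \leq 2H^4-H^2$ and
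\[ |S_{T-H^2}| \geq (1-1/H)|S_{T+H^2}|.\]
Give the integers independent uniform labels from $[0,1]$. Let $c(x)$ be the point of $x+S_T$ with the least label, and put $v(x) := q(w^{c(x)})$.

To check (1), write $c = c(x)$, $w = w^c$ and $x = c+q(w')$ with $w' \in W_T$. The argument of the first exponential in \eqref{bch} is
\[ ty(w)+t\big(\sigma(w)+2c\chi(w)\big)+2t\Phi(w',w)+t^2\Phi(w,w).\]
For integers $|t| \leq H$ this is within $O(1/H)$ of $\Z^{d_2}$, by Lemma \ref{gens}. Since $\exp(\Z^{d_2})$ is central and lies in $\Gamma$, (1) follows from \eqref{metric}.

With probability at least $1-1/H$, the least label in $x+S_{T+H^2}$ occurs in $x+S_{T-H^2}$. In that case $c(\cdot)$ is constant on $x+S_{H^2}$, so $x$ is safe. This gives (2). Whether $x$ is safe depends only on the labels in $x+S_{2H^4}$. So (3) and the bound on $v$ hold if $C_0$ is large. \qed

\medskip

Proposition \ref{field} already partitions most of $[N]$. It remains to absorb the points left over, for which we use a theorem of Haxell \cite{haxell}: if the vertices of a graph of maximum degree at most $D$, where $D \geq 1$, are divided into classes of size at least $2D$, then some independent set meets every class.

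\medskip

\emph{Deduction of Theorem \ref{two}}(i). Rescale the progression to $[N]$. Put $H := L^5$ and $U := H^{C_0d^2}$, where $L$ is the largest integer for which $U^2 \leq N$. Then $L \geq N^{c/d^2}$, and $m := \lceil\log N\rceil \ll \log L$. It suffices to partition $[N]$ into progressions of length at least $L$ on which $g(n)\Gamma$ has diameter $O(1/H)$.

First apply Proposition \ref{field} to $g$ restricted to each residue class modulo $U$. This gives a random function $\Z \to U\N$ satisfying (1) and (2), with values less than $N/(2H)$. Take $m$ independent copies. Since $NH^{-m} < 1$, we may fix outcomes $v_1,\dots,v_m$ such that each $x \in [N]$ is safe for some $v_{i(x)}$. Choose $u_x = \pm v_{i(x)}(x)$ so that $\ell_x := \{x+tu_x : 0 \leq t \leq H\}$ lies in $[N]$. For $z \in [N]$ put $\lambda_{i,z} := \{z+tv_i(z) : |t| \leq H\}$. Then $\ell_x \subseteq \lambda_{i(x),x}$, and by safety
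\begin{equation}\label{reverse}
z \in \ell_x \implies x \in \lambda_{i(x),z}.
\end{equation}

Next let $v$ be given by Proposition \ref{field} for $g$ itself. Call $x \in [N]$ \emph{good} if it is safe for $v$ and $U < x \leq N-U$, and \emph{bad} otherwise. The points of $\lambda_{i,z}$ are $U$-separated, so the probability that at least $m$ of them are unsafe is at most $3^m/m! < 1/(mN)$. We may therefore fix $v$ so that every $\lambda_{i,z}$ contains at most $m+1$ bad points.

For each $q$, split $\{x \in [N] : v(x) = q\}$ into maximal progressions of difference $q$, which we call \emph{runs}. A good point has at least $H$ points of its run on either side. So the union $X$ of the runs of length less than $L$ consists of bad points.

An \emph{option} for $x \in X$ is a progression $\{x+tju_x : 0 \leq t < L\} \subseteq \ell_x$, where $1 \leq j \leq L^4$, which contains no bad point other than $x$. A point other than $x$ occurs for at most $L$ values of $j$, so $x$ has at least $L^4-(m+1)L$ options. Say that options for distinct $x,x' \in X$ \emph{clash} if they contain good points $z,z'$ respectively which are equal, or are at most $L$ steps apart in the same run. Given an option, there are at most $L$ choices of $z$, then $2L+1$ of $z'$, then $m(m+1)$ of $x'$ by \eqref{reverse}, and then $L$ of the option for $x'$. So each option clashes with $O(L^3\log^2L)$ others. By Haxell's theorem we can choose one option for each $x \in X$ with no clashes.

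The chosen options are disjoint and cover $X$. Their other points are good, and no two of these are within $L$ steps in a run. (For two points of the same option, this is because they differ by at least $U$.) Deleting them therefore breaks the remaining runs into segments of length at least $L$. Cut these segments into pieces with lengths in $[L,2L)$. These pieces and the chosen options partition $[N]$, and property (1), for $v$ and for the $v_i$, bounds the diameters. \qed

\section{Limits on the exponent}\label{sec4}

Both proofs in this section use the following standard fact; compare \cite[Lemma 2.4]{lss}.

\begin{lemma}[Polynomials of small diameter]\label{small}
Suppose that $\phi(t) = \sum_{j \leq s}\theta_jt^j$ has diameter at most $2^{-s-2}$ modulo $1$ on an interval of $L$ integers containing $0$, where $L$ is large. Then $\Vert s!\,\theta_j\Vert \ll L^{-j}$ for $1 \leq j \leq s$.
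\end{lemma}
\begin{proof}
Lift $\phi(t)-\phi(0)$ to a real function $f$ on the interval with $|f| \leq 2^{-s-2}$. Its differences of order $s+1$ are integers of size at most $\frac12$, so $f$ is a polynomial of degree at most $s$. By interpolation at $s+1$ well-spaced points, its $j$th coefficient is $O(L^{-j})$. Finally $\phi-\phi(0)-f$ is integer-valued, so its coefficients lie in $\frac1{s!}\Z$.
\end{proof}

\emph{Proof of Theorem \ref{two}}(ii). As in Behrend's construction \cite{behrend}, we exclude progressions using positive definite forms. We need such a form at each of many scales, and Hankel matrices let us fit them all into a small group.

Put $R := \lfloor(d-1)/10\rfloor \geq d/20$. Let $G := \R^R\times\R^{5R}\times\R^{4R+1}$, with coordinates indexed from $0$ and with the law
\[ (x,u,z)(x',u',z') = (x+x',\,u+u',\,z+z'+u*x'), \qquad (u*x)_i := \sum_{j<R}u_{i+j}x_j.\]
Let $G_2$ be the last factor and $\Gamma$ the group of integer points. Let $F$ be smooth, equal to $1$ at the identity coset, and supported in the image of the cube $(-\frac1{100},\frac1{100})^{10R+1}$.

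Let $b$ be a large integer and $N := b^{R^2}$. Define integers $c_n := n!\,b^{n-2R}$ for $n \geq 2R$, and $c_n := 0$ for $n < 2R$. Define $S : \R^R \to \R^{5R}$ by $(Sy)_n := \sum_kc_{n+k}y_k$. The bilinear map $Sy*y'$ is symmetric with integer coefficients, and $Q(y) := Sy*y$ has components $Q_i(y) = \sum_{j,k}c_{i+j+k}y_jy_k$. Put $\alpha_j := b^{-R(j+1)}$ and
\[ g(n) := (n\alpha,0,0)\,(0,2nS\alpha,0)\,(0,0,n^2Q(\alpha)).\]
This is a polynomial sequence. If $g(n)\Gamma = (y,u,z)\Gamma$, then $y = n\alpha-m$ for some $m \in \Z^R$, and
\[ z \equiv n^2Q(\alpha)-2nS\alpha*m \equiv Q(y) \pmod 1.\]

Suppose that the piece containing $0$ has common difference $q$ and length at least $b$. Then $F(g(tq)\Gamma) \neq 0$ for $0 \leq t < b$. So there are $y(t) \equiv tq\alpha$ with $|y(t)|_\infty$ and $\Vert Q(y(t))\Vert$ less than $\frac1{100}$. Taking second differences shows that $y(t) = ty$, where $y := y(1)$. Hence $|y| \ll 1/b$, and Lemma \ref{small} gives $\Vert 2Q_i(y)\Vert \ll b^{-2}$ for every $i$. On the other hand, restoring the terms with $i+j+k < 2R$,
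\[ Q_i(y) = b^{i-2R}\int_0^\infty t^i\Big(\sum_j b^jy_jt^j\Big)^2e^{-t}\,dt+O(b^{-2}).\]
The integral is a positive definite form in the variables $b^jy_j$, with coefficients independent of $b$. It is therefore comparable to $I := \sum_jb^{2j}y_j^2$.

We claim that $b^{i-2R}I \ll b^{-2}$ for $0 \leq i \leq 4R$. For $i = 0$ this follows from $|y| \ll 1/b$. If it holds for $i-1$, then $|Q_i(y)| \ll 1/b$. Hence $|2Q_i(y)| = \Vert2Q_i(y)\Vert \ll b^{-2}$, which gives the claim for $i$.

The case $i = 4R$ shows that $\Vert qb^{-R(j+1)}\Vert < b^{-R}$ for all $j<R$. Taking $j = 0,1,\dots$ in turn, we see that $b^{R(j+1)}$ divides $q$. Thus $N$ divides $q$, which is absurd. So the piece containing $0$ has length less than $b = N^{1/R^2} \leq N^{400/d^2}$. \qed

\medskip

We turn to Theorem \ref{nested}. It is unlikely that $\phi$ is almost constant on a given long progression. We shall show that if many descendants of a piece have an unlikely property, then the piece itself has a far less likely one, which involves one more coefficient.

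Put $L := N^{C_sd^{-s}}$. By increasing $C_s$ we may assume that $d$ is large in terms of $s$, since there is nothing to prove when $L > N$. For $v \in \Z^s$ write $v\cdot\phi := \sum_{j=1}^s v_j\theta_j \in \T^d$. For $r \in \Z$ and $p \in \N$ write $\phi_{r,p}(t) := \phi(r+pt)$. Then $v\cdot\phi_{r,p} = (T_{r,p}v)\cdot\phi$, where $T_{r,p}$ is the injective linear map given by
\[ (T_{r,p}v)_j := \sum_{1 \leq i \leq j}\binom ji r^{j-i}p^iv_i.\]

A \emph{test} of order $j \leq s$, size $Z$ and tolerance $\tau$ is a finite family of sets $\Sigma \subseteq \Z^s$, carrying nonnegative weights $w(\Sigma)$ of total at most $Z^{jd/(2s)}$. Each $\Sigma$ is required to have exactly $Z$ elements, with entries of size at most $Z^{10s+10}$, no two of which agree in all of their first $j$ coordinates. A polynomial $\phi$ \emph{satisfies} $\Sigma$ if $\Vert v\cdot\phi\Vert \leq \tau$ for all $v \in \Sigma$. It \emph{passes} the test if the sets it satisfies have total weight at least $1$.

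Suppose that $\tau \leq \frac16$. If $\phi_{r,p}$ satisfies $\Sigma$, then $|\sum_{v \in \Sigma}e((T_{r,p}v)\cdot\phi^{(i)})| \geq Z/2$ for each of the $d$ components $\phi^{(i)}$ of $\phi$. For random $\phi$ this has probability at most $(4/Z)^d$, by Parseval's identity and independence. So by Markov's inequality
\begin{equation}\label{pass}
\mathbb{P}(\phi_{r,p}\text{ passes the test}) \leq 4^dZ^{-d/2}.
\end{equation}

\begin{lemma}[Amplification]\label{amplify}
Let $N$ be large and put $\delta := (\log N)^{-4s}$. Let $\cT$ be a test of order $j<s$, size $Z \geq L^{1/2}$ and tolerance $\tau$. Put $U := Z^{d/(4s)}$, and let $U \leq H \leq 2N$. Then there is a test $\cT'$ of order $j+1$, size at least $H^{1/5}$ and tolerance $O(\tau)$ which is passed by every $\phi$ with the following property: there is a positive integer $p \leq H$ such that, for at least $\delta H$ integers $|r| \leq H$, one of the polynomials $\phi_{r,pu}$ with $1 \leq u \leq U$ passes $\cT$.
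\end{lemma}
\begin{proof}
Let $k$ be maximal with $Z' := Z^k \leq H^{1/4}$. Then $k = O(1)$, and $Z' \geq H^{1/5}$ because $Z \leq H^{4s/d}$ and $d$ is large. For each $p \leq H$ and each sequence of $k$ triples $(r_l,u_l,\Sigma_l)$ with $|r_l| \leq H$, $1 \leq u_l \leq U$ and $\Sigma_l \in \cT$, form the sumset
\[ T_{r_1,pu_1}\Sigma_1+\dots+T_{r_k,pu_k}\Sigma_k.\]
Include it in $\cT'$, with weight $\prod_l (2w(\Sigma_l)/(\delta H))$, if the $Z^k$ sums are distinguished by their first $j+1$ coordinates. Give $\cT'$ the tolerance $k\tau$. Since $d$ is large, the entries are at most $H^{2s+2} \leq (Z')^{10s+10}$ in size, and the total weight is at most
\[ H\big(6UZ^{jd/(2s)}/\delta\big)^k \leq (Z')^{6+d/(4s)+jd/(2s)} \leq (Z')^{(j+1)d/(2s)}.\]
So $\cT'$ is a test of order $j+1$.

Now let $\phi$ and $p$ be as in the statement. We choose the triples one at a time, requiring that $\phi_{r_l,pu_l}$ satisfy $\Sigma_l$ and that the partial sums remain distinguished by their first $j+1$ coordinates. Let $S$ be the sumset formed so far. If adding $T_{r,pu}\Sigma$ violates the second requirement, then for some nonzero $v \in \Sigma-\Sigma$ the first $j+1$ coordinates of $T_{r,pu}v$ agree with those of an element of $S-S$. The first nonzero coordinate $v_i$ of $v$ has $i \leq j$, and
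\[ (T_{r,pu}v)_i = (pu)^iv_i, \qquad (T_{r,pu}v)_{i+1} = (i+1)r(pu)^iv_i+(pu)^{i+1}v_{i+1}.\]
Hence $v$ and the element of $S-S$ determine $pu$, and then $r$. This excludes at most $H^{1/2}(5Z^{10s+10})^s \leq H^{2/3} \leq \delta H/2$ values of $r$. At each stage, therefore, the permitted triples have $\sum w(\Sigma) \geq \delta H/2$. The sumsets so obtained are satisfied by $\phi$, and have total weight at least $1$.
\end{proof}

\emph{Deduction of Theorem \ref{nested}.} Let $\cT_1$ be the test of order $1$ and size $Z_1 := \lceil L^{1/2}\rceil$ consisting of the one set $\{(s!\,n,0,\dots,0) : 1 \leq n \leq Z_1\}$, with weight $1$. By Lemma \ref{small} we can give it a tolerance $O(L^{-1/2})$ such that $\phi_{x,q}$ passes whenever $x$ lies in a progression of difference $q$ and length at least $L$ on which $\phi$ has diameter at most $2^{-s-2}$.

Starting from $\cT_1$, apply Lemma \ref{amplify} repeatedly, with $H$ ranging over all permitted powers of two. This produces $O(\log^{s}N)$ tests, which do not depend on $\phi$ and have tolerance at most $\frac16$. By \eqref{pass} the following holds with probability $1-o(1)$:
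\begin{equation}\label{generic}
\text{if $x,q \in [N]$ and $\phi_{x,q}$ passes one of these tests, of size $Z$, then $Z^d < N^5$.}
\end{equation}
Fix such a $\phi$, and suppose that some nested partition violates the theorem.

The pieces arising in its construction form a tree. Above $[N]$ we add a root, which is a second copy of $[N]$ having $[N]$ as its only child. For a node $A$ with $|A| \geq 2$ let $q_A$ be its common difference. If $A$ has children which are not singletons, write their common difference as $p_Aq_A$; thus $p_A < |A|$.

We claim that for each $1 \leq j \leq s$ there are a test $\cT_j$ in our collection, of order $j$ and size $Z_j \geq Z_1^{(d/20s)^{j-1}}$, and a set $X_j \subseteq [N]$ with $|X_j| \geq N(\log N)^{-4j}$, such that each $x \in X_j$ lies in a node $A(x)$ with $|A(x)| \geq 2$ for which $\phi_{x,q_{A(x)}}$ passes $\cT_j$. The case $j=1$ follows from our supposition. The case $j = s$ contradicts \eqref{generic} once $C_s \geq 10(20s)^{s-1}$, so it remains only to go from $j<s$ to $j+1$.

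Put $U := Z_j^{d/(4s)}$. By \eqref{generic}, and since $s \geq 2$, we have $U < N$. For $x \in X_j$ let $A'(x)$ be the nearest ancestor $A'$ of $A(x)$ with $q_{A(x)}/q_{A'} > U$, or the root if there is none. In either case
\[ |A'(x)| > U \quad\text{and}\quad q_{A(x)} = u\,p_{A'(x)}\,q_{A'(x)} \ \text{ for some integer } u \leq U.\]
Moreover $p_{A'(x)} \geq 2$ unless $A'(x)$ is the root. Each point of $[N]$ lies in $O(\log N)$ nodes with $p_A \geq 2$, because the common difference at least doubles below each of them. So the distinct nodes $A'(x)$ have total size $O(N\log N)$.

Choose a power of two $H$ such that $H/2 < |A'(x)| \leq H$ for $\gg |X_j|/\log N$ points $x \in X_j$, and keep only these points. Discard also those $x$ for which fewer than $\delta H$ points $x' \in X_j$ have $A'(x') = A'(x)$. This removes $O(\delta N\log N)$ points, so the remaining set $X_{j+1}$ has at least $N(\log N)^{-4j-4}$ elements.

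Let $x \in X_{j+1}$, $A' = A'(x)$ and $\phi' := \phi_{x,q_{A'}}$. Each $x'$ with $A'(x') = A'$ has the form $x+rq_{A'}$ with $|r| \leq H$, and for some $u \leq U$ the polynomial $\phi'_{r,p_{A'}u} = \phi_{x',q_{A(x')}}$ passes $\cT_j$. Hence $\phi'$ passes the test $\cT_{j+1}$ which Lemma \ref{amplify} associates to $\cT_j$ and $H$. Its size is at least $H^{1/5} \geq Z_j^{d/(20s)}$. This proves the claim for $j+1$, with the nodes $A'(x)$, and completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{behrend} F.~A.~Behrend, \emph{On sets of integers which contain no three terms in arithmetical progression}, Proc. Nat. Acad. Sci. U.S.A. \textbf{32} (1946), 331--332.

\bibitem{ckr} G.~C\u{a}linescu, H.~Karloff and Y.~Rabani, \emph{Approximation algorithms for the $0$-extension problem}, SIAM J. Comput. \textbf{34} (2005), 358--372.

\bibitem{gowers} W.~T.~Gowers, \emph{A new proof of Szemer\'edi's theorem}, Geom. Funct. Anal. \textbf{11} (2001), 465--588.

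\bibitem{gt-r4} B.~Green and T.~Tao, \emph{New bounds for Szemer\'edi's theorem, II: A new bound for $r_4(N)$}, in Analytic number theory, Cambridge Univ. Press, 2009, 180--204.

\bibitem{gt-reg} B.~Green and T.~Tao, \emph{An arithmetic regularity lemma, an associated counting lemma, and applications}, in An irregular mind, Bolyai Soc. Math. Stud. \textbf{21} (2010), 261--334.

\bibitem{gt-yet} B.~Green and T.~Tao, \emph{Yet another proof of Szemer\'edi's theorem}, in An irregular mind, Bolyai Soc. Math. Stud. \textbf{21} (2010), 335--342.

\bibitem{gt-nil} B.~Green and T.~Tao, \emph{The quantitative behaviour of polynomial orbits on nilmanifolds}, Ann. of Math. (2) \textbf{175} (2012), 465--540.

\bibitem{haxell} P.~E.~Haxell, \emph{A note on vertex list colouring}, Combin. Probab. Comput. \textbf{10} (2001), 345--347.

\bibitem{lau} C.~F.~Lau, \emph{Simultaneously small fractional parts of polynomials}, arXiv:2407.01611.

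\bibitem{lss} J.~Leng, A.~Sah and M.~Sawhney, \emph{Improved bounds for Szemer\'edi's theorem}, arXiv:2402.17995.

\bibitem{maynard} J.~Maynard, \emph{Simultaneous small fractional parts of polynomials}, Geom. Funct. Anal. \textbf{31} (2021), 150--179.

\bibitem{openai} OpenAI, \emph{Quasipolynomial bounds for arithmetic progressions}, preprint, 2026, available at \texttt{github.com/openai/math}.

\bibitem{schmidt} W.~M.~Schmidt, \emph{Small fractional parts of polynomials}, CBMS Regional Conference Series in Mathematics \textbf{32}, Amer. Math. Soc., 1977.

\end{thebibliography}

\end{document}
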